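\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UT}{\mathsf{T}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\gauss}[2]{\mathcal{N}\left(#1,#2\right)}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle_m}
\newcommand{\nrm}[1]{\|#1\|_m}
\newcommand{\pto}{\overset{\mathrm{P}}{\rightarrow}}
\newcommand{\chains}{\mathcal{V}}

\title{A Short Proof of Universality of Linearized Message Passing for Phase Retrieval with Hadamard Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

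\begin{document}
\maketitle

\begin{abstract}
Phase retrieval asks for a vector $\bm x$ given only the magnitudes of the entries of $\bm A\bm x$. Dudeja and Bakhshizadeh proved that, when $\bm x$ is Gaussian and $\bm A$ consists of randomly chosen columns of the Hadamard--Walsh matrix, linearized message passing for this problem follows the same state evolution as it does for Haar sensing matrices. We give a short, elementary proof of their theorem. The vector $\bm A\bm x$ is an eigenvector of $\bm A\bm A^\UT$, so the signal component of each iterate can be split off exactly. A single second moment bound controls what remains, and the state evolution follows by induction. The proof needs no central limit theorem, no polynomial approximation and no result about Haar matrices. It applies to every Hadamard matrix and to all measurable processing functions of polynomial growth.
\end{abstract}

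\tableofcontents

\section{Introduction}

The data in real phase retrieval are $m$ numbers
\begin{align*}
y_i=|(\bm A\bm x)_i|,\qquad i=1,\dots,m,
\end{align*}
where $\bm A\in\R^{m\times n}$ is a known sensing matrix and $\bm x\in\R^n$ is the signal to be estimated. The problem comes from imaging devices that record intensities only \cite{shechtman}.

When $\bm A$ is rotationally invariant and $m,n$ grow proportionally, the performance of message passing algorithms is described exactly by a scalar recursion, the state evolution \cite{rangan,venkataramanan}. The matrices used in practice are built from Fourier-type transforms and have no such invariance. Nevertheless, simulations with them agree with the predictions for Haar distributed matrices \cite{ma}. Dudeja and Bakhshizadeh \cite{DB} proved this agreement for linearized message passing with a sub-sampled Hadamard--Walsh matrix and a Gaussian signal.

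\paragraph{Our Contribution:} We give a new proof of the main theorem of \cite{DB}. It consists of an induction on the iteration number (Section~\ref{sec:main-proof}), two short lemmas (Section~\ref{sec:tools}) and one counting argument (Section~\ref{sec:prop-proof}). The only result we quote is Hoeffding's inequality. In particular, the state evolution is derived in the course of the proof, whereas \cite{DB} transfers it from the Haar model.

\subsection{Setup}

\subsubsection{Sensing Model}

Fix $\kappa\in(0,1)$ and let $n=\kappa m$. To \emph{sub-sample} an $m\times m$ orthogonal matrix is to keep $n$ of its columns, drawn uniformly without replacement. In the \emph{sub-sampled Hadamard model}, $\bm A$ is obtained by sub-sampling a deterministic orthogonal matrix $\bm H$ whose entries are $\pm m^{-1/2}$. The case treated in \cite{DB} is the Hadamard--Walsh matrix, for which $m$ is a power of $2$. We write
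\begin{align*}
\bm z=\bm A\bm x,\qquad \bm M=\frac1\kappa\bm A\bm A^\UT-\bm I_m,\qquad \lambda=\frac1\kappa-1 .
\end{align*}

\subsubsection{Algorithm}

Let $\bm Y=\Diag(y_1,\dots,y_m)$, and let $\eta_0,\eta_1,\dots$ be real functions, applied to the diagonal entries of $\bm Y$. Linearized message passing \cite{ma,DB} is the iteration
\begin{align}\label{eq:lamp}
\hat{\bm z}^{(t+1)}=\bm M\left(\eta_t(\bm Y)-\frac{\E\,\Tr\,\eta_t(\bm Y)}{m}\,\bm I_m\right)\hat{\bm z}^{(t)},\qquad
\hat{\bm x}^{(t+1)}=\bm A^\UT\hat{\bm z}^{(t+1)} .
\end{align}

\paragraph{The State Evolution} Let $Z\sim\gauss01$, and put
\begin{align*}
q_t(z)=\eta_t(|z|)-\E\,\eta_t(|Z|),\qquad c_t=\E\, Z^2q_t(Z).
\end{align*}
Starting from $(\alpha_0,\sigma_0^2)$, the state evolution is the recursion
\begin{align}\label{eq:SE}
\alpha_{t+1}=\lambda c_t\alpha_t,\qquad
\sigma_{t+1}^2=\lambda\Big(\alpha_t^2\big(\E\, Z^2q_t^2(Z)-c_t^2\big)+\sigma_t^2\,\E\, q_t^2(Z)\Big).
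\end{align}

\subsection{Notation}

\paragraph{Vectors and Matrices} We use the normalized inner product $\ip{\bm a}{\bm b}=\bm a^\UT\bm b/m$ and set $\nrm{\bm a}^2=\ip{\bm a}{\bm a}$. The divisor is $m$ also for vectors in $\R^n$. The Euclidean norm is $\|\cdot\|$, the entry-wise product is $\odot$, and $\bm 1$ is the all-ones vector. For a matrix, $\|\cdot\|_\op$ is the operator norm and $\|\cdot\|_\infty$ is the largest absolute value of an entry. We write $[m]=\{1,\dots,m\}$.

\paragraph{Functions and Limits} A function is \emph{moderate} if it is measurable and its absolute value is bounded by a polynomial. Functions never depend on $m$. The letters $Z,W$ denote independent $\gauss01$ variables, and $\pto$ is convergence in probability as $m\to\infty$.

\section{Main Result}

\begin{thm}\label{thm:main}
Run the iteration \eqref{eq:lamp} under the following assumptions, with $\bm A,\bm x,\bm w$ independent:
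\begin{enumerate}
\item Each $\eta_t$ is moderate.
\item $\bm x\sim\gauss{\bm 0}{\bm I_n/\kappa}$.
\item $\bm A$ follows the sub-sampled Hadamard model.
\item $\hat{\bm z}^{(0)}=\alpha_0\bm z+\sigma_0\bm w$, with $\bm w\sim\gauss{\bm 0}{\bm I_m}$ and constants $\alpha_0\in\R$, $\sigma_0\ge0$.
\end{enumerate}
Let $(\alpha_t,\sigma_t^2)$ solve \eqref{eq:SE}. For every fixed $t\ge1$, as $m\to\infty$ with $n=\kappa m$,
\begin{align*}
\ip{\hat{\bm z}^{(t)}}{\bm z}&\pto\alpha_t, & \nrm{\hat{\bm z}^{(t)}}^2&\pto\alpha_t^2+\sigma_t^2,\\
\ip{\hat{\bm x}^{(t)}}{\bm x}&\pto\alpha_t, & \nrm{\hat{\bm x}^{(t)}}^2&\pto\alpha_t^2+(1-\kappa)\sigma_t^2 .
\end{align*}
\end{thm}

Theorem~1 of \cite{DB} is the case in which the $\eta_t$ are bounded and Lipschitz and $\bm H$ is the Hadamard--Walsh matrix. Remark~\ref{rem:other} treats further sensing matrices.

\section{Related Work}

\paragraph{The Original Proof} Dudeja and Bakhshizadeh \cite{DB} express the four quantities in Theorem~\ref{thm:main} through traces and quadratic forms of products that alternate between $\bm M$ and diagonal functions of $\bm z$. The traces tend to zero by a bound on absolute values \cite[Proposition~2]{DB}. The quadratic forms have non-zero limits in general, and most of that paper is spent computing them \cite[Proposition~3]{DB}. The computation uses the leading term of Mehler's expansion, a quantitative central limit theorem for the entries of $\bm M$, the group structure of the rows of the Hadamard--Walsh matrix, and separate evaluations of the first and second moments. The recursion \eqref{eq:SE} is then taken from the rotationally invariant theory \cite{venkataramanan}.

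We keep the method of their trace bound: condition on $\bm A$, use the weak correlation of the $z_i$, sort index tuples by their pattern of repetitions, and gain a small factor from each index that occurs once. They credit the sorting to Tulino et al.\ \cite{tulino}. What we add is a decomposition of the iterates after which a bound of this kind proves the whole theorem.

\paragraph{General Universality Theorems} Later work covers non-linear iterations and much larger classes of matrices. Dudeja, Lu and Sen \cite{DLS,DSL} treat delocalized matrices conjugated by random signs. Wang, Zhong and Fan \cite{WZF} treat ensembles invariant under signed permutations, and obtain an analogue of our Proposition~\ref{prop:vanish} for deterministic diagonal factors. Gorini, Jones, Kunisky and Pesenti \cite{GJKP} treat polynomial iterations on deterministic matrices. These proofs expand the iterates in polynomials indexed by trees or graphs, and need an approximation step to reach non-polynomial functions. A derivation of Theorem~\ref{thm:main} from these results would rest on that machinery. We use none of it, and our argument is correspondingly limited to the linear iteration.

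\paragraph{Divergence-Free Functions} Removing the linear part of a non-linearity is the device behind the orthogonal message passing algorithm of Ma and Ping \cite{maping}. It is also what makes many terms vanish in the expansions of \cite{DLS,DSL}. We apply it to the function $zq_t(z)$. The picture of $\hat{\bm z}^{(t)}$ as $\alpha_t\bm z$ plus white noise underlies the heuristic state evolution of Ma et al.\ \cite{ma}, and our induction hypothesis is a weak form of it.

\paragraph{Gaussian Moment Bounds} Bounds on products of functions of weakly correlated Gaussian variables in terms of Hermite rank go back to Taqqu \cite[Lemma~4.5]{taqqu}; see also Soulier \cite{soulier} and Bardet and Surgailis \cite{BS}. Lemma~\ref{lem:gauss} is a bound of this type, and for unit variances it also follows from \cite[Proposition~4]{DB}. We include a direct proof by expansion of the density, in the spirit of \cite{soulier}, and claim no novelty for it.

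\section{Proof Overview}

For $f:\R^2\to\R$, the bold letter $\bm f$ denotes the random vector with entries $f(z_i,w_i)$, $i\in[m]$. A function of one variable is read as a function of $z$.

\begin{defn}[Admissible Function]
A moderate function $f:\R^2\to\R$ is \emph{admissible} if
\begin{align*}
\E\, f(Z,W)=\E\, Zf(Z,W)=0 .
\end{align*}
\end{defn}

If $g,h:\R\to\R$ are moderate, $g$ is odd and $h$ is even, then
\begin{align}\label{eq:centering}
g(z)-z\,\E\, Zg(Z)\quad\text{and}\quad h(z)-\E\, h(Z)\quad\text{are admissible.}
\end{align}

\begin{defn}[Chain]
A \emph{chain} is a vector $\bm F_0\bm M\bm F_1\bm M\cdots\bm M\bm F_k\bm 1$, where $k\ge0$ is fixed and $\bm F_j=\Diag(\bm f_j)$ for admissible functions $f_0,\dots,f_k$. We denote by $\chains$ the space of finite linear combinations of chains with coefficients that do not depend on $m$.
\end{defn}

Thus, if $f$ is admissible and $\bm v\in\chains$, then $\bm f\in\chains$ and $\bm f\odot\bm M\bm v\in\chains$. All of the asymptotic analysis is contained in the following statement.

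\begin{prop}\label{prop:vanish}
Under the assumptions of Theorem~\ref{thm:main}, for every $k\ge0$ and all admissible $f_0,\dots,f_k$,
\begin{align*}
\frac1m\,\bm 1^\UT\bm F_0\bm M\bm F_1\bm M\cdots\bm M\bm F_k\bm 1\pto0 .
\end{align*}
\end{prop}

We record two consequences. The case $k=0$ and \eqref{eq:centering} give a law of large numbers:
\begin{align}\label{eq:lln}
\frac1m\sum_{i=1}^m h(z_i)\pto\E\, h(Z)\qquad\text{for every even moderate }h:\R\to\R .
\end{align}
Next, if $\bm v,\bm v'$ are chains, the symmetry of $\bm M$ gives $\bm v^\UT\bm M\bm v'=\bm 1^\UT\bm F_k\bm M\cdots\bm F_0\,\bm M\,\bm F_0'\cdots\bm M\bm F'_{k'}\bm 1$. The proposition applies to this expression, so by bilinearity
\begin{align}\label{eq:key}
\ip{\bm v}{\bm M\bm v'}\pto0\qquad\text{for all }\bm v,\bm v'\in\chains .
\end{align}

The function $f(z)=z$ is not admissible, so the proposition does not apply directly to the quadratic forms in $\bm z$ studied in \cite{DB}. However, $\bm M\bm z=\lambda\bm z$. Whenever $\bm M$ is about to act on an odd function of $\bm z$, we can therefore split off the linear part as in \eqref{eq:centering} and follow it exactly. The rest is admissible.

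\paragraph{Outline of the Remaining Paper} Section~\ref{sec:main-proof} deduces Theorem~\ref{thm:main} from Proposition~\ref{prop:vanish}. Section~\ref{sec:tools} proves two lemmas, which Section~\ref{sec:prop-proof} combines to prove the proposition.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
From $\bm A^\UT\bm A=\bm I_n$ we obtain $\|\bm z\|=\|\bm x\|$ and
\begin{align}\label{eq:algebra}
\bm M\bm z=\lambda\bm z,\qquad \bm A^\UT\bm M=\lambda\bm A^\UT,\qquad \bm M^2=\lambda\bm I_m+(\lambda-1)\bm M .
\end{align}
Every row of $\bm A$ has squared norm $n/m=\kappa$, so every $z_i$ is exactly $\gauss01$. Hence $\E\,\Tr\,\eta_t(\bm Y)/m=\E\,\eta_t(|Z|)$, and \eqref{eq:lamp} reads
\begin{align}\label{eq:lamp2}
\hat{\bm z}^{(t+1)}=\bm M\big(\bm q_t\odot\hat{\bm z}^{(t)}\big).
\end{align}

\medskip\noindent\textbf{Step 1: Splitting Off the Signal.}
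Let $r_t(z)=zq_t(z)-c_tz$. The function $q_t$ is even, $r_t$ is odd, and both are admissible by \eqref{eq:centering}. Moreover $\E\, r_t^2(Z)=\E\, Z^2q_t^2(Z)-c_t^2$. Define
\begin{align*}
\bm u_0=\sigma_0\bm w,\qquad \bm v_t=\alpha_t\bm r_t+\bm q_t\odot\bm u_t,\qquad \bm u_{t+1}=\bm M\bm v_t .
\end{align*}
Then for all $t\ge0$,
\begin{align}\label{eq:split}
\hat{\bm z}^{(t)}=\alpha_t\bm z+\bm u_t\qquad\text{and}\qquad\bm v_t\in\chains .
\end{align}
The first claim holds at $t=0$, and it passes from $t$ to $t+1$ because
\begin{align*}
\bm M\big(\bm q_t\odot(\alpha_t\bm z+\bm u_t)\big)=\bm M(c_t\alpha_t\bm z+\bm v_t)=\lambda c_t\alpha_t\bm z+\bm u_{t+1}.
\end{align*}
For the second claim, $\bm v_0$ is the vector of the admissible function $\alpha_0r_0(z)+\sigma_0wq_0(z)$, and $\bm v_{t+1}=\alpha_{t+1}\bm r_{t+1}+\bm q_{t+1}\odot\bm M\bm v_t$ lies in $\chains$ whenever $\bm v_t$ does.

\medskip\noindent\textbf{Step 2: The Remainder Behaves Like Noise.}
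We prove by induction on $t$ that, for all moderate $g,h:\R\to\R$ with $g$ odd and $h$ even,
\begin{align}\label{eq:noise}
\ip{\bm g}{\bm u_t}\pto0,\qquad \ip{\bm h\odot\bm u_t}{\bm u_t}\pto\sigma_t^2\,\E\, h(Z).
\end{align}
For $t=0$, apply Proposition~\ref{prop:vanish} with $k=0$ to the admissible functions $wg(z)$ and $w^2h(z)-\E\, h(Z)$.

Assume \eqref{eq:noise} at time $t$. The functions $zq_t(z)$ and $q_tr_t$ are odd, while $zr_t(z)$, $r_t^2$ and $q_t^2$ are even. So \eqref{eq:lln}, \eqref{eq:noise} and \eqref{eq:SE} give
\begin{align}
\ip{\bm z}{\bm v_t}&=\alpha_t\ip{\bm z}{\bm r_t}+\ip{\bm z\odot\bm q_t}{\bm u_t}\pto\alpha_t\,\E\, Zr_t(Z)=0,\label{eq:v1}\\
\nrm{\bm v_t}^2&=\alpha_t^2\nrm{\bm r_t}^2+2\alpha_t\ip{\bm q_t\odot\bm r_t}{\bm u_t}+\ip{\bm q_t\odot\bm q_t\odot\bm u_t}{\bm u_t}\nonumber\\
&\pto\alpha_t^2\,\E\, r_t^2(Z)+\sigma_t^2\,\E\, q_t^2(Z)=\sigma_{t+1}^2/\lambda .\label{eq:v2}
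\end{align}
Now fix $g,h$, and put $\gamma=\E\, Zg(Z)$ and $\mu=\E\, h(Z)$. Since $\bm u_{t+1}=\bm M\bm v_t$, the identities \eqref{eq:algebra} yield
\begin{align*}
\ip{\bm g}{\bm u_{t+1}}&=\gamma\lambda\ip{\bm z}{\bm v_t}+\ip{\bm g-\gamma\bm z}{\bm M\bm v_t},\\
\ip{\bm h\odot\bm u_{t+1}}{\bm u_{t+1}}&=\mu\lambda\nrm{\bm v_t}^2+\mu(\lambda-1)\ip{\bm v_t}{\bm M\bm v_t}+\ip{(\bm h-\mu\bm 1)\odot\bm M\bm v_t}{\bm M\bm v_t}.
\end{align*}
By \eqref{eq:centering} and \eqref{eq:split}, the vectors $\bm g-\gamma\bm z$, $\bm v_t$ and $(\bm h-\mu\bm 1)\odot\bm M\bm v_t$ belong to $\chains$. Hence, on each right-hand side, every term after the first tends to zero by \eqref{eq:key}. The first terms tend to $0$ and $\mu\sigma_{t+1}^2$ by \eqref{eq:v1} and \eqref{eq:v2}. This is \eqref{eq:noise} at time $t+1$.

\medskip\noindent\textbf{Step 3: Conclusion.}
By \eqref{eq:lln}, $\nrm{\bm z}^2\pto1$. Taking $g(z)=z$ and $h=1$ in \eqref{eq:noise} gives $\ip{\bm z}{\bm u_t}\pto0$ and $\nrm{\bm u_t}^2\pto\sigma_t^2$. With \eqref{eq:split}, this proves the two limits for $\hat{\bm z}^{(t)}$. The third limit follows from $\ip{\hat{\bm x}^{(t)}}{\bm x}=\ip{\hat{\bm z}^{(t)}}{\bm z}$.

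Finally, for $t\ge1$ we have $\hat{\bm x}^{(t)}=\alpha_t\bm x+\lambda\bm A^\UT\bm v_{t-1}$ by \eqref{eq:algebra} and \eqref{eq:split}. As $\bm A\bm A^\UT=\kappa(\bm I_m+\bm M)$,
\begin{align*}
\nrm{\hat{\bm x}^{(t)}}^2=\alpha_t^2\nrm{\bm z}^2+2\alpha_t\lambda\ip{\bm z}{\bm v_{t-1}}+\kappa\lambda^2\big(\nrm{\bm v_{t-1}}^2+\ip{\bm v_{t-1}}{\bm M\bm v_{t-1}}\big).
\end{align*}
By \eqref{eq:v1}, \eqref{eq:v2} and \eqref{eq:key}, this tends to $\alpha_t^2+\kappa\lambda\sigma_t^2=\alpha_t^2+(1-\kappa)\sigma_t^2$.
\end{proof}

\section{Key Ideas for the Proof of Proposition \ref{prop:vanish}}\label{sec:tools}

Given $\bm A$, the vector $\bm z$ has law $\gauss{\bm 0}{\bm I_m+\bm M}$. We show that the entries of $\bm M$ are small, and then bound expectations under a Gaussian law whose covariance is close to the identity.

\subsection{Concentration}

\begin{fact}[Hoeffding {\cite[Theorems 2 and 4]{hoeffding}}]\label{fact:hoeffding}
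Let $\overline X$ be the average of $n$ draws without replacement from a finite list of numbers in $[-\beta,\beta]$ with mean $\mu$. Then $\P(|\overline X-\mu|\ge\epsilon)\le2\exp(-n\epsilon^2/(2\beta^2))$ for every $\epsilon>0$.
\end{fact}

The next lemma is a version of \cite[Lemma~2]{DB}. For a Hadamard matrix it holds with $\beta=1$.

\begin{lem}\label{lem:conc}
Let $\bm A$ be obtained by sub-sampling a deterministic orthogonal matrix $\bm U$, and let $\beta=m\|\bm U\|_\infty^2$. With probability at least $1-2m^{-2}$,
\begin{align*}
\|\bm M\|_\infty\le\beta\sqrt{8\log(m)/n}.
\end{align*}
\end{lem}

\begin{proof}
The numbers $mU_{il}U_{jl}$, $l\in[m]$, lie in $[-\beta,\beta]$, and their mean is the Kronecker symbol $\delta_{ij}$. Their average over the $n$ sampled columns is $M_{ij}+\delta_{ij}$. By Fact~\ref{fact:hoeffding}, $|M_{ij}|$ exceeds the stated bound with probability at most $2m^{-4}$. Take a union bound over $i,j$.
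\end{proof}

\subsection{Weakly Correlated Gaussian Variables}

\begin{lem}\label{lem:gauss}
Let $h_1,\dots,h_d:\R\to\R$ be moderate, and suppose that $h_1,\dots,h_s$ are admissible, where $0\le s\le d$. There is a constant $C$, depending only on these functions, such that
\begin{align*}
\left|\E\prod_{j=1}^dh_j(X_j)\right|\le C\epsilon^s
\end{align*}
whenever $\bm X\sim\gauss{\bm 0}{\bm\Sigma}$ and $\|\bm\Sigma-\bm I_d\|_\infty\le\epsilon\le1/(4d)$.
\end{lem}

\begin{proof}
Let $\bm G\sim\gauss{\bm 0}{\bm I_d}$, $\Phi=\prod_jh_j(G_j)$ and $Q=\frac12\bm G^\UT(\bm I_d-\bm\Sigma^{-1})\bm G$. Since $\|\bm\Sigma-\bm I_d\|_\op\le d\epsilon\le1/4$, we have $(\det\bm\Sigma)^{-1/2}\le2^d$ and $\|\bm I_d-\bm\Sigma^{-1}\|_\op\le2d\epsilon$. In particular $|Q|\le d\epsilon\|\bm G\|^2\le\|\bm G\|^2/4$. Comparing the densities of $\bm X$ and $\bm G$ gives
\begin{align*}
\E\prod_{j=1}^dh_j(X_j)=(\det\bm\Sigma)^{-1/2}\,\E\big[\Phi\, e^Q\big].
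\end{align*}
Let $0\le p<s$. Each monomial of $Q^p$ has degree $2p<2s$, so it has degree $0$ or $1$ in at least one of $G_1,\dots,G_s$. By independence and admissibility, its product with $\Phi$ has mean zero. Thus $\E[\Phi\, Q^p]=0$. The inequality $|e^Q-\sum_{p<s}Q^p/p!|\le|Q|^se^{|Q|}$ now shows that
\begin{align*}
\big|\E\big[\Phi\, e^Q\big]\big|\le\E\big[|\Phi|\,|Q|^se^{|Q|}\big]\le(d\epsilon)^s\,\E\big[|\Phi|\,\|\bm G\|^{2s}e^{\|\bm G\|^2/4}\big].
\end{align*}
The last expectation is finite because the $h_j$ are moderate, and it does not depend on $\bm\Sigma$.
\end{proof}

\section{Proof of Proposition \ref{prop:vanish}}\label{sec:prop-proof}

\begin{proof}[Proof of Proposition~\ref{prop:vanish}]
Let $T$ be the quantity in the proposition:
\begin{align*}
T=\frac1m\sum_{i_0,\dots,i_k\in[m]}M_{i_0i_1}\cdots M_{i_{k-1}i_k}\prod_{j=0}^kf_j(z_{i_j},w_{i_j}).
\end{align*}
Set $L=2k+2$ and $\epsilon=\sqrt{8\log(m)/n}$. For large $m$ we have $m^{-1/2}\le\epsilon\le1/(4L)$. By Lemma~\ref{lem:conc}, the event $\|\bm M\|_\infty\le\epsilon$ has probability tending to one. Fix $\bm A$ in this event, and let $\E_{\bm A}$ denote expectation over $\bm x$ and $\bm w$.

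Write $\phi_1,\dots,\phi_L$ for the list $f_0,\dots,f_k,f_0,\dots,f_k$. Expanding $T^2$ and bounding each entry of $\bm M$ by $\epsilon$, we get
\begin{align}\label{eq:expand}
\E_{\bm A}T^2\le\frac{\epsilon^{2k}}{m^2}\sum_{\bm i\in[m]^L}\left|\E_{\bm A}\prod_{l=1}^L\phi_l(z_{i_l},w_{i_l})\right| .
\end{align}
A tuple $\bm i$ induces the partition of $[L]$ in which $l$ and $l'$ share a block exactly when $i_l=i_{l'}$. Fix a partition $\pi$ with $d$ blocks, $s$ of which are singletons. At most $m^d$ tuples induce $\pi$. Also $L\ge s+2(d-s)$, that is, $d\le(L+s)/2$.

For a block $V$ of $\pi$, define $h_V(z)=\E\prod_{l\in V}\phi_l(z,W)$. This function is moderate, and it is admissible if $V$ is a singleton. Let $\bm i$ induce $\pi$, and let $i_V$ be its value on $V$. The $d$ indices $i_V$ are distinct, so the covariance matrix of $(z_{i_V})_{V\in\pi}$ is a principal submatrix of $\bm I_m+\bm M$, and the $w_{i_V}$ are independent. Integrating out $\bm w$ and applying Lemma~\ref{lem:gauss} gives
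\begin{align*}
\left|\E_{\bm A}\prod_{l=1}^L\phi_l(z_{i_l},w_{i_l})\right|=\left|\E_{\bm A}\prod_{V\in\pi}h_V(z_{i_V})\right|\le C_\pi\epsilon^s,
\end{align*}
where $C_\pi$ depends only on $\pi$ and $f_0,\dots,f_k$. Since $\sqrt m\,\epsilon\ge1$ and $s\le L$, the tuples that induce $\pi$ contribute at most
\begin{align*}
C_\pi\, m^d\epsilon^s\le C_\pi\, m^{L/2}(\sqrt m\,\epsilon)^s\le C_\pi\,(m\epsilon)^L
\end{align*}
to the sum in \eqref{eq:expand}. There are finitely many partitions of $[L]$. With $C=\sum_\pi C_\pi$ we obtain
\begin{align}\label{eq:second-moment}
\E_{\bm A}T^2\le C\,\frac{\epsilon^{2k}}{m^2}\,(m\epsilon)^{2k+2}=C\,\frac{(m\epsilon^2)^{2k+1}}{m}.
\end{align}
Here $m\epsilon^2=8\log(m)/\kappa$, so the bound tends to zero, uniformly over the matrices $\bm A$ considered. Markov's inequality gives $T\pto0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}[Other sensing matrices]\label{rem:other}
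If the $\eta_t$ are bounded and measurable, assumption 3 of Theorem~\ref{thm:main} can be replaced by the following: $\bm A^\UT\bm A=\bm I_n$, and $\P(\|\bm M\|_\infty\le\epsilon)\to1$ for a deterministic sequence $\epsilon=m^{-1/2+o(1)}$. The matrix $\bm A$ may be deterministic.

Indeed, we may take $\epsilon\ge m^{-1/2}$. The bound \eqref{eq:second-moment} is then $m^{-1+o(1)}$, so Proposition~\ref{prop:vanish} holds, and Steps 1--3 apply without change to the iteration \eqref{eq:lamp2}. It remains to compare \eqref{eq:lamp2} with \eqref{eq:lamp}. When $|M_{ii}|\le\epsilon$, the law $\gauss0{1+M_{ii}}$ is within $o(1)$ of $\gauss01$ in total variation. Hence $\E\,\Tr\,\eta_t(\bm Y)/m\to\E\,\eta_t(|Z|)$. Since $\|\bm M\|_\op\le1/\kappa$ and the $\eta_t$ are bounded, the $t$-th iterates of the two iterations differ in norm by $o(1)\|\hat{\bm z}^{(0)}\|$, which does not affect the limits.

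By Lemma~\ref{lem:conc}, this covers sub-sampling any orthogonal matrix with $\|\bm U\|_\infty=m^{-1/2+o(1)}$, such as the discrete cosine transform. It also allows $n=\lfloor\kappa m\rfloor$, because replacing $n/m$ by $\kappa$ changes each entry of $\bm M$ by $O(1/m)$.
\end{rem}

\section{Conclusion and Future Work}

For a Gaussian signal, the state evolution of linearized message passing follows from two properties of the sensing matrix. Its columns are orthonormal, which gives the identities \eqref{eq:algebra} and with them the constants in \eqref{eq:SE}. The entries of $\bm M$ are of size at most $m^{-1/2+o(1)}$, which makes all other terms vanish. We close with two limitations of the method.

\paragraph{Non-linear Algorithms} Linearity keeps the vectors $\bm v_t$ in the span of chains, and it is the reason that the two limits in \eqref{eq:noise} suffice for the induction. A non-linear update would require higher moments of $\bm u_t$, which lead to sums over trees as in \cite{DLS,DSL,WZF}.

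\paragraph{Non-Gaussian Priors} Apart from fixing the centering constant in \eqref{eq:lamp}, the Gaussian prior enters only through Lemma~\ref{lem:gauss}. We do not know whether a comparably short argument proves Proposition~\ref{prop:vanish} for signals with general i.i.d.\ entries.

\end{document}
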